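\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{definition}{Definition}
\def\Z{\mathbb{Z}}
\def\wM{\widetilde{M}}
\def\sm{\setminus}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[On the asphericity of Symplectic Calabi--Yau $4$--manifolds]{On the asphericity of Symplectic Calabi--Yau $4$--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed symplectic $4$--manifold with trivial canonical class, whose fundamental group $G$ is residually finite and satisfies $b_1(G)>0$ and $H^2(G;\Z[G])=0$. Friedl and Vidussi showed that $M$ is aspherical, by combining the Bauer--Li bound on $b^+$ with L\"uck's Approximation Theorem and a theorem of Eckmann on $L^2$--Betti numbers. We give a proof in which everything after the Bauer--Li bound is elementary: it uses only covering spaces, intersection numbers and Poincar\'e duality.
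\end{abstract}
\maketitle

\section{Introduction}

Symplectic $4$--manifolds with trivial canonical class are expected to be rare. Conjecturally each of them is diffeomorphic to the $K3$ surface or to a torus bundle over a torus (see \cite[Section 4.2]{Li15} for a survey). If so, those with $b_1>0$ are all aspherical. This note is concerned with the known result in this direction. We adopt the terminology of \cite{FV13}.

\begin{definition}
A \emph{Symplectic Calabi--Yau} (SCY) manifold is a closed connected $4$--manifold carrying a symplectic form whose canonical class $K$ vanishes in integral cohomology. The fundamental groups of these manifolds are the \emph{SCY groups}.
\end{definition}

Seiberg--Witten theory gives the following restriction, proved in \cite[Corollary 1.2]{Bau08} and in \cite{Li06}, which extends earlier work of Morgan and Szab\'o \cite{MS97}.

\begin{theorem} \textbf{\emph{(Bauer, Li)}} \label{thm:bauerli}
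Every SCY manifold, oriented by its symplectic form, has $b^+\leq 3$.
\end{theorem}

Friedl and Vidussi \cite[Theorem 1.4]{FV13} turned this bound on homology into a statement about homotopy type.

\begin{theorem} \textbf{\emph{(Friedl--Vidussi)}} \label{thm:main}
Let $G$ be a residually finite SCY group such that $b_1(G)>0$ and $H^2(G;\Z[G])=0$. Then every SCY manifold with fundamental group $G$ is a $K(G,1)$. In particular, any two such manifolds are homotopy equivalent.
\end{theorem}

They deduced that an SCY manifold with the fundamental group of an SCY infrasolvmanifold is homeomorphic to it. This is how the total spaces of various Lefschetz pencils have since been identified (see \cite{Hu26} and the references there).

The proof in \cite{FV13}, which is the only one we know of, goes through $L^2$--cohomology. L\"uck's Approximation Theorem \cite{Lu94} gives $b_1^{(2)}(M)=0$, the $L^2$--Euler characteristic formula gives $b_2^{(2)}(M)=0$, and a theorem of Eckmann \cite[Theorem 6]{E97} then shows that $M$ is aspherical unless $G$ is virtually cyclic. Related $L^2$--criteria are given in \cite[Chapter 3]{Hi02}.

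Our purpose is to show that none of this theory is needed. We keep Theorem \ref{thm:bauerli} as the symplectic input, as \cite{FV13} does, and otherwise use only textbook topology. That theorem implies that all finite covers of $M$ have $2\leq b_1\leq 4$ and $b_2\leq 6$, while residual finiteness lets us embed any compact part of the universal cover $\wM$ in a finite cover. We then make two observations.
\begin{enumerate}
\item If two $2$--cycles of $\wM$ had nonzero intersection number, seven disjoint translates of the pair would give a finite cover with $b_2\geq 7$.
\item If a closed hypersurface of $\wM$ bounded no compact region, it would be nonseparating in a finite cover, and a further $5$--fold cover would have $b_1\geq 5$.
\end{enumerate}
The second says that $H_3(\wM)=0$. The first gives $H_2(\wM)=0$, because $H^2(G;\Z[G])$ is the radical of the intersection form of $\wM$.

The individual devices have classical precedents. Finite covers were played against Seiberg--Witten constraints by Kotschick, Morgan and Taubes \cite{KMT95}, and nonseparating hypersurfaces in finite covers were used to bound $b_1$ from below by Millson \cite{Mi76}. Lemma \ref{lemma:embed} is the usual geometric form of residual finiteness, see \cite{Sc78}. In Proposition \ref{prop:three} we move a separating set into one of its own sides, as in Hopf's theory of ends \cite{Ho44}, and then compare sizes, as in the work of Mader and Watkins on vertex--transitive graphs \cite{Ma70,Wa70}. The description of the radical is standard, see \cite[Section 3.1]{Hi02}. We prove what we need of all of these.

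\section{Covers of SCY manifolds} \label{sec:covers}

Throughout this section $M$ is an SCY manifold with $b_1(M)>0$ and residually finite fundamental group $G$. In particular $G$ is infinite. Covers are connected, and are given the orientation and the Riemannian metric lifted from $M$, so that deck transformations are orientation preserving isometries. Homology has integer coefficients.

\subsection{Bauer--Li constraints}

We first recall the well--known numerical consequences of Theorem \ref{thm:bauerli} (compare \cite[Section 1]{Bau08}).

\begin{lemma} \label{lemma:betti}
Every finite cover $N$ of $M$ has $2\leq b_1(N)\leq 4$ and $b_2(N)\leq 6$.
\end{lemma}

\begin{proof}
Every SCY manifold satisfies
\[ 0=K^2=2\chi+3\sigma=4-4b_1+5b^+-b^-, \]
so Theorem \ref{thm:bauerli} gives $b^-\leq 19$ and $|\sigma|\leq 19$. Finite covers of SCY manifolds are SCY. As $b_1(N)\geq b_1(M)>0$, the manifold $N$ has a cover of each degree $d$, and this cover has signature $d\,\sigma(N)$. Hence $\sigma(N)=0$, so that $b_2(N)=2b^+(N)$ and, by the equation above, $b_1(N)=1+b^+(N)$. Finally $1\leq b^+(N)\leq 3$, as the symplectic class has positive square.
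\end{proof}

\subsection{Cycles in the universal cover}

The next lemma is our only use of residual finiteness.

\begin{lemma} \label{lemma:embed}
For each compact set $C\subset\wM$ there is a finite regular cover $N$ of $M$ such that the projection $p\colon\wM\to N$ embeds a neighborhood of $C$.
\end{lemma}

\begin{proof}
Let $D$ be a compact neighborhood of $C$. Only finitely many $g\in G\sm\{1\}$ satisfy $gD\cap D\neq\emptyset$. Take $N=\wM/H$, where $H$ is a normal subgroup of finite index containing none of them.
\end{proof}

\begin{proposition} \label{prop:two}
The intersection form on $H_2(\wM)$ is identically zero.
\end{proposition}

\begin{proof}
Let $a,b$ be $2$--cycles, supported in a compact set $C$. Since $G$ is infinite and acts properly, there are seven pairwise disjoint translates $g_1C,\dots,g_7C$. Apply Lemma \ref{lemma:embed} to their union. In the resulting finite cover $N$ we have
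\[ p(g_ia)\cdot p(g_jb)=(a\cdot b)\,\delta_{ij},\qquad 1\leq i,j\leq 7. \]
This matrix has rank at most $b_2(N)\leq 6$, hence $a\cdot b=0$.
\end{proof}

\begin{proposition} \label{prop:three}
$H_3(\wM)=0$.
\end{proposition}

\begin{proof}
Each class in $H_3(\wM)\cong H^1_c(\wM)$ is represented by a closed oriented hypersurface, namely a regular level set of a map $\wM\to S^1$ which is constant outside a compact set. Let $\Sigma$ be a component of such a hypersurface. As $\wM$ is simply connected, $\Sigma$ divides it into two connected pieces $U_+$ and $U_-$ with common boundary $\Sigma$. It suffices to show that one of them is compact, so suppose that neither is.

Since $M$ is compact, there is an $R$ such that every ball of radius $R$ in $\wM$ contains a translate of $\Sigma$. Each $U_\pm$ contains points at distance greater than $R$ from $\Sigma$, and therefore contains a translate $g_\pm\Sigma$ in its interior. Join $\Sigma$ to $g_\pm\Sigma$ by an arc in $U_\pm$ that meets $\Sigma$ only at its initial point. Apply Lemma \ref{lemma:embed} to the union of $\Sigma$, $g_+\Sigma$, $g_-\Sigma$ and the two arcs, and put $S=p(\Sigma)\subset N$.

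We claim that $S$ does not separate $N$. Otherwise it divides $N$ into compact connected pieces $A$ and $B$, say with $\vol A\leq\vol B$. The images of the two arcs leave $S$ on opposite sides and do not return to it, so one of the hypersurfaces $p(g_\pm\Sigma)$ lies in the interior of $A$. As $N$ is a regular cover of $M$, this hypersurface is $\tau S$ for some deck transformation $\tau$. Now $B$ is connected and misses $\tau S$, so it lies in the interior of $\tau A$ or of $\tau B$. This gives
\[ \vol B<\max\{\vol \tau A,\vol \tau B\}=\vol B, \]
which is absurd. The claim follows.

There is therefore an embedded loop $\gamma\subset N$ meeting $S$ transversely in a single point. Since $b_1(N)\geq 2$, some epimorphism $\pi_1(N)\to\Z$ kills $\gamma$. Let $N'\to N$ be the $5$--fold cyclic cover defined by its reduction mod $5$. The loop $\gamma$ lifts to $N'$, and so does $S$, because the inclusion $S\to N$ factors through $\wM$. Their preimages thus consist of five disjoint loops $\gamma_i$ and five disjoint hypersurfaces $S_j$. Each of these contains exactly one of the five points over $\gamma\cap S$, so after renumbering $\gamma_i\cdot S_j=\pm\delta_{ij}$. Hence $b_1(N')\geq 5$, contrary to Lemma \ref{lemma:betti}.
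\end{proof}

\section{The Homotopy Type of SCY $4$--manifolds} \label{sec:homotopy}

It remains to bring in the hypothesis $H^2(G;\Z[G])=0$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $M$ be an SCY manifold with fundamental group $G$. We first show that $H_2(\wM)=0$. Triangulate $M$ and let $C_*$ be the simplicial chain complex of $\wM$, a complex of finitely generated free $\Z[G]$--modules. As $\wM$ is simply connected, $C_2\to C_1\to C_0\to\Z\to 0$ is exact, so it is the beginning of a free resolution of $\Z$. Thus $H^2(G;\Z[G])=0$ means that every $\Z[G]$--linear map $C_2\to\Z[G]$ which vanishes on $2$--cycles factors $\Z[G]$--linearly through $\partial\colon C_2\to C_1$.

Let $a\in H_2(\wM)$, and represent its Poincar\'e dual in $H^2_c(\wM)$ by a finitely supported cocycle $c\colon C_2\to\Z$. By Proposition \ref{prop:two}, $c(b)=a\cdot b=0$ for every $2$--cycle $b$. Hence the $\Z[G]$--linear map
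\[ \hat c\colon C_2\to\Z[G],\qquad \hat c(x)=\sum_{g\in G}c(g^{-1}x)\,g, \]
vanishes on $2$--cycles, and so $\hat c=u\circ\partial$ for some $\Z[G]$--linear $u\colon C_1\to\Z[G]$. Let $e(y)$ be the coefficient of $1\in G$ in $u(y)$. Then $c=e\circ\partial$, and $e$ is finitely supported because there are finitely many orbits of edges. So $c$ is zero in $H^2_c(\wM)$, that is, $a=0$.

We also have $H_3(\wM)=0$ by Proposition \ref{prop:three}, and $H_k(\wM)=0$ for $k\geq 4$ because $\wM$ is a connected noncompact $4$--manifold. By the theorems of Hurewicz and Whitehead $\wM$ is contractible. Thus $M$ is a $K(G,1)$, and its homotopy type is determined by $G$.
\end{proof}

\begin{remark}
The symplectic form entered only through Lemma \ref{lemma:betti}. With $7$ and $5$ replaced by larger numbers, the argument applies to any closed oriented smooth $4$--manifold with residually finite fundamental group $G$ and $H^2(G;\Z[G])=0$. It shows that such a manifold is aspherical provided that $b_1\geq 2$, that $b_1$ is bounded over its finite covers, and that $b_2$ is bounded over its finite covers. None of these three conditions can be dropped, as shown respectively by $S^1\times S^3$, $(S^1\times S^3)\#(S^1\times S^3)$ and $T^4\#\mathbb{CP}^2$.
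\end{remark}

\begin{thebibliography}{KMT95}

\bibitem[Bau08]{Bau08} S. Bauer, \emph{Almost complex $4$--manifolds with vanishing first Chern class}, J. Differential Geom. 79 (2008), 25--32.

\bibitem[E97]{E97} B. Eckmann, \emph{$4$--manifolds, group invariants, and $l_2$--Betti numbers}, Enseign. Math. (2) 43 (1997), 271--279.

\bibitem[FV13]{FV13} S. Friedl and S. Vidussi, \emph{On the topology of symplectic Calabi--Yau $4$--manifolds}, J. Topol. 6 (2013), 945--954; arXiv:1210.6699.

\bibitem[Hi02]{Hi02} J. A. Hillman, \emph{Four--manifolds, geometries and knots}, Geom. Topol. Monogr. 5 (2002).

\bibitem[Ho44]{Ho44} H. Hopf, \emph{Enden offener R\"aume und unendliche diskontinuierliche Gruppen}, Comment. Math. Helv. 16 (1944), 81--100.

\bibitem[Hu26]{Hu26} E. Huang, \emph{Genus--$3$ Lefschetz pencils on torus bundles}, preprint (2026), arXiv:2610.06440.

\bibitem[KMT95]{KMT95} D. Kotschick, J. W. Morgan and C. H. Taubes, \emph{Four--manifolds without symplectic structures but with nontrivial Seiberg--Witten invariants}, Math. Res. Lett. 2 (1995), 119--124.

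\bibitem[Li06]{Li06} T.-J. Li, \emph{Quaternionic bundles and Betti numbers of symplectic $4$--manifolds with Kodaira dimension zero}, Int. Math. Res. Not. (2006), Art. ID 37385.

\bibitem[Li15]{Li15} T.-J. Li, \emph{Kodaira dimension in low dimensional topology}, arXiv:1511.04831.

\bibitem[L\"u94]{Lu94} W. L\"uck, \emph{Approximating $L^2$--invariants by their finite--dimensional analogues}, Geom. Funct. Anal. 4 (1994), 455--481.

\bibitem[Ma70]{Ma70} W. Mader, \emph{\"Uber den Zusammenhang symmetrischer Graphen}, Arch. Math. 21 (1970), 331--336.

\bibitem[Mi76]{Mi76} J. J. Millson, \emph{On the first Betti number of a constant negatively curved manifold}, Ann. of Math. (2) 104 (1976), 235--247.

\bibitem[MS97]{MS97} J. W. Morgan and Z. Szab\'o, \emph{Homotopy $K3$ surfaces and mod $2$ Seiberg--Witten invariants}, Math. Res. Lett. 4 (1997), 17--21.

\bibitem[Sc78]{Sc78} P. Scott, \emph{Subgroups of surface groups are almost geometric}, J. London Math. Soc. (2) 17 (1978), 555--565.

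\bibitem[Wa70]{Wa70} M. E. Watkins, \emph{Connectivity of transitive graphs}, J. Combin. Theory 8 (1970), 23--29.

\end{thebibliography}
\end{document}
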